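\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tg}{\tilde g}

\title{Series Solutions of the Non-Stationary Heun Equation:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atai and Langmann constructed elliptic deformations of the Jacobi polynomials which solve the non-stationary Heun equation, with recursive and closed formulas for all coefficients. We give a short, self-contained proof of their theorem. The kernel function identity behind it follows from Liouville's theorem and a single evaluation on the diagonal. After a change of variables, the two algorithms and the two closed formulas all come from one triangular equation for a power series in two variables.

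\medskip\noindent
{\it 2020 Mathematics Subject Classification:} 33E05; 33E10; 81Q05
\end{abstract}

\section{Introduction}
The subject of this paper is the theorem of Atai and Langmann \cite{AL} on series solutions of the {\em non-stationary Heun equation}, or {\em quantum Painlev\'e~VI}. We prove it from the beginning. The only facts about special functions that we assume are the product formulas for the theta functions, their relation to $\wp$, and the differential equation and leading coefficient of the Jacobi polynomials.

\subsection{Background}
The equation arises in the representation theory of affine Lie algebras \cite{EK,Kolb} and in elliptic lattice models \cite{Ro}; see \cite{HL} for a survey of the area. Takemura \cite{T1} solved its stationary case by perturbation theory in the basis of Jacobi polynomials. The solution in \cite{AL} uses another basis, generated by a kernel function, and follows Langmann's treatment of the elliptic Calogero--Sutherland model \cite{L}.

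The main difficulty is the identity satisfied by this kernel function. In \cite{AL} it is quoted from Langmann and Takemura \cite{LT}. They obtain it by specializing a many-body source identity, whose proof is a computation with elliptic function identities carried out in their appendices. The stationary case is older and is a form of the Euler transformation of the Heun equation \cite{Ru,T2}; for the symmetries of quantum Painlev\'e~VI see \cite{NY}. Besides this identity, the proof in \cite{AL} uses a multiple binomial expansion to bound degrees, an induction to locate the non-zero coefficients, and two applications of a Feshbach lemma from \cite{L}.

\subsection{Summary of results}\label{secSummary}
Let $\wp$ have periods $(2\pi,2\pi\tau)$, $\Im\tau>0$, and let $(\omega_0,\omega_1,\omega_2,\omega_3)=(0,\pi,-\pi-\pi\tau,\pi\tau)$. For complex parameters $g_0,\dots,g_3,\kappa$ the equation is
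\begin{equation}\label{Heun}
\Big(\frac{\ii}{\pi}\kappa\frac{\partial}{\partial\tau}-\frac{\partial^2}{\partial x^2}+\sum_{\nu=0}^3g_\nu(g_\nu-1)\wp(x+\omega_\nu)\Big)\psi=E\psi .
\end{equation}
With $q=\ee^{\ii\pi\tau}$ and the notation of Appendix~\ref{app}, one looks for solutions
\begin{equation}\label{ansatz}
\begin{split}
\psi_n&=(2q^{1/4})^{-g_0-g_1}\prod_{\nu=0}^3\theta_{\nu+1}\big(\tfrac12x\big)^{g_\nu}\,\cP_n(\cos x),\\
E_n&=\kappa^2\Big(\frac1{12}-\frac{\eta_1}{\pi}\Big)-\sum_{\nu=0}^3g_\nu(g_\nu-1)\frac{\eta_1}{\pi}+\cE_n ,
\end{split}
\end{equation}
where $\cP_n$ and $\cE_n$ are formal power series in $q$, and $\cP_n$ starts with a Jacobi polynomial. Proposition~\ref{propKey} reduces this problem to a differential-difference equation; it is \cite[Proposition~3.1]{AL}. Theorem~\ref{thm} solves that equation; it contains the recursive algorithms \cite[Propositions~5.1 and~5.2]{AL} and the formulas to all orders \cite[Theorems~6.1 and~6.3]{AL}.

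Two observations shorten the proof.
\begin{itemize}
\item By the duplication formula, the kernel function behaves near $x=y$ like a power of $x-y$ times a constant that depends on neither $y$ nor $\tau$. This shows in one step that the error term of the kernel identity has no pole at $x=y$ and that it vanishes there. Liouville's theorem does the rest. Neither the heat equation nor an addition formula is needed, and no constant remains to be computed.
\item The generating function of the basis is a power series in $\xi$, $q/\xi$ and $z\xi$, and the differential-difference equation is triangular in the first two of these variables. Degree bounds, supports and finiteness of the recursions are then automatic.
\end{itemize}

The kernel function and the strategy of using it are those of \cite{L,LT,AL}. Liouville arguments are of course classical, and our periodicity check is the chain rule computation in \cite[Lemma~3.2]{Ro}. Variables like $\xi$ and $q/\xi$ are familiar from series attached to affine root systems \cite{Kolb,LNS}, and the projection in Section~\ref{secProof2} is the Feshbach idea used in \cite{L,AL}. We have not found the evaluation on the diagonal in earlier proofs.

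Two points in the statements of \cite{AL} need care. First, ``degree $n+\ell$'' there has to mean degree at most $n+\ell$: for $g_2=g_3$ all odd orders in $q$ vanish. Second, the hypotheses there allow a case in which the recursions divide by zero. Our no-resonance condition excludes this case and no other. Section~\ref{secRes} shows that the exclusion is necessary, and that \eqref{Heun} still has the expected solution in this case.

\subsection{Plan}
Section~\ref{secPre} fixes notation and Section~\ref{secResults} states the results. They are proved in Sections~\ref{secProof1} and~\ref{secProof2}. Section~\ref{secRes} treats the resonant case, and Section~\ref{secFinal} has final remarks. Appendix~\ref{app} lists the classical formulas we use.

\section{Preliminaries}\label{secPre}
\subsection{Notation}
We write $\mathbb N=\{1,2,\dots\}$, $z=\cos x$, $D=q\partial_q=(\ii\pi)^{-1}\partial_\tau$, and
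\[
h=\tfrac12(g_0+g_1),\qquad \lambda=\tfrac12(g_0+g_1+g_2+g_3-\kappa),\qquad \tg_\nu=\lambda-g_\nu,\qquad E^{(0)}_m=(m+h)^2 .
\]
A superscript $(\ell)$ denotes the coefficient of $q^\ell$. Sums and products over $\nu$ run from $0$ to $3$. Put
\[
\vartheta_\nu(x)=\theta_{\nu+1}\big(\tfrac12x\big),\qquad V_\nu=-\partial_x^2\log\vartheta_\nu,\qquad H(x;g)=-\partial_x^2+\sum_\nu g_\nu(g_\nu-1)V_\nu(x).
\]
We also need $G=\prod_{j\ge1}(1-q^{2j})$ and the products
\begin{gather*}
\Theta_1(\xi)=\Theta_2(-\xi)=(1-\xi)\prod_{j\ge1}(1-q^{2j}\xi)(1-q^{2j}/\xi),\\
\Theta_3(\xi)=\Theta_4(-\xi)=\prod_{j\ge1}(1+q^{2j-1}\xi)(1+q^{2j-1}/\xi),\qquad
\Theta(z,\xi)=\Theta_1(\xi\ee^{\ii x})\Theta_1(\xi\ee^{-\ii x}).
\end{gather*}

\subsection{Trigonometric limit}
Let $0<x<\pi$ and $\Psi=G^{-\kappa}(2q^{1/4})^{-2h}\prod_\nu\vartheta_\nu(x)^{g_\nu}$, so that $\psi_n=G^\kappa\Psi\cP_n$. By \eqref{wp}, the ansatz \eqref{ansatz} solves \eqref{Heun} if and only if
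\begin{equation}\label{red}
\cL\cP_n=\cE_n\cP_n,\qquad \cL=\Psi^{-1}\big({-\kappa D}+H(x;g)\big)\Psi .
\end{equation}
The product formulas \eqref{prod} show that $\Psi$ is $(\sin\frac x2)^{g_0}(\cos\frac x2)^{g_1}$ times an element of $1+q\,\C[z][[q]]$, and that $V_\nu-V_\nu^{(0)}\in q\,\C[z][[q]]$. Conjugating $H(x;g)|_{q=0}$ by the trigonometric factor gives the Jacobi operator
\[
J=(z^2-1)\partial_z^2+\big(g_0-g_1+(2h+1)z\big)\partial_z+h^2,\qquad Jz^d=E_d^{(0)}z^d+\text{lower terms}.
\]
Hence
\begin{equation}\label{Lexp}
\cL=-\kappa D+J+\sum_{j\ge1}q^j\cL_j ,
\end{equation}
where the $\cL_j$ are differential operators in $z$ whose coefficients are polynomials in $z$ and the parameters.

For $n\ge0$ let $p_n$ be the Jacobi polynomial $P_n^{(g_0-1/2,\,g_1-1/2)}(z)$. It satisfies $Jp_n=E_n^{(0)}p_n$, and its coefficient of $z^n$ is $(n+2h)_n/(2^nn!)$ \cite[Sections~18.5 and~18.8]{DLMF}. For $n<0$ put $p_n=0$.

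\subsection{Basis functions}
The functions $f_m$ are the Laurent coefficients in
\begin{equation}\label{f}
f(z,\xi)=\frac{\prod_\nu\Theta_{\nu+1}(\xi)^{\tg_\nu}}{\Theta(z,\xi)^\lambda}=\sum_{m\in\Z}f_m(z)\xi^m,\qquad |q|<|\xi|<1,\quad -1\le z\le 1,
\end{equation}
with principal powers taken factor by factor. We use the variables
\[
u=\xi,\qquad v=q/\xi,\qquad w=z\xi .
\]

\begin{Lemma}\label{lemf}
We have $f\in\C[[u,v,w]]$, and $f=(1-2w)^{-\lambda}$ at $u=v=0$. Consequently $f_m^{(\ell)}$ is a polynomial of degree at most $m+\ell$ $($zero if $m+\ell<0)$, and for $m\ge0$ the coefficient of $z^m$ in $f_m^{(0)}$ is $2^m(\lambda)_m/m!$.
\end{Lemma}
\begin{proof}
With $q=uv$, the function $f$ is a product of powers of
\[
1\pm q^ju,\qquad 1\pm q^jv,\qquad 1-2q^{2j}w+q^{4j}u^2,\qquad 1-2q^{2j}v^2w+q^{4j+2}v^2\qquad(j\ge0).
\]
This gives the first sentence. The second follows from $u^iv^\ell w^d=q^\ell\xi^{i+d-\ell}z^d$.
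\end{proof}

\section{Key result and series solutions}\label{secResults}
\subsection{Differential-difference equation}
For integers $k\ge0$ and $\mu\ne0$ let
\[
\gamma_k^\mu=\begin{cases}\tg_0(\tg_0-1)+(-1)^\mu\tg_1(\tg_1-1),&k\text{ even},\\ (-1)^\mu\tg_2(\tg_2-1)+\tg_3(\tg_3-1),&k\text{ odd}.\end{cases}
\]
Put $S_\mu(k)=|\mu|\gamma_k^\mu$, except that $S_\mu(0)=0$ for $\mu<0$, and put $S_\mu=\sum_{k\ge0}S_\mu(k)q^{k|\mu|}$.

\begin{Proposition}\label{propKey}
Let $n\in\Z$. Suppose that $\cE_n$ and $\alpha_n(m)$, $m\in\Z$, are formal power series in $q$ with
\begin{gather}
\big({-\kappa D}+E_m^{(0)}-\cE_n\big)\alpha_n(m)=\sum_{\mu\ne0}S_\mu\,\alpha_n(m+\mu),\label{dd}\\
\alpha_n^{(0)}(n)=1,\qquad \alpha_n^{(0)}(m)=0\quad(m>n).\label{ic}
\end{gather}
Here, so that the sums are defined, $\alpha_n^{(\ell)}(m)$ is to vanish for large $m$ at each fixed $\ell$. Then for every constant $\cN_n$ the series
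\begin{equation}\label{P}
\cP_n(z)=\cN_n\sum_{m\in\Z}\alpha_n(m)f_m(z)
\end{equation}
gives a solution \eqref{ansatz} of \eqref{Heun}, and $\cE_n^{(0)}=E_n^{(0)}$. Moreover $\cP_n^{(0)}=p_n$ if $n<0$, and also if
\begin{equation}\label{norm}
n\ge0,\qquad (\lambda)_n\ne0,\qquad -(g_0+g_1)\notin\mathbb N,\qquad \cN_n=\frac{(n+g_0+g_1)_n}{4^n(\lambda)_n}.
\end{equation}
\end{Proposition}
The proof is in Section~\ref{secProof1}.

\subsection{Recursive algorithms and solution to all orders}
Fix $n\in\Z$ and put
\[
\Lambda=\{(\ell,m)\in\Z^2:\ \ell\ge0,\ m\le n+\ell\},\qquad b(\ell,m)=(m-n)(m+n+2h)-\kappa\ell .
\]
There are two normalizations, each with its own set $Z\subset\Lambda$:
\begin{align*}
&\text{(I)}&&\alpha_n(n)=1,&&Z=\{(\ell,n):\ell\ge0\};\\
&\text{(II)}&&\alpha_n^{(0)}(n)=1,\quad\cE_n=E_n^{(0)},&&Z=\{(0,n)\}.
\end{align*}
In the closed formulas below, given non-zero integers $\mu_j$ and non-negative integers $k_j$, we write $m_j=m+\sum_{i<j}\mu_i$ and $\ell_j=\ell-\sum_{i<j}k_i|\mu_i|$.

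\begin{Theorem}\label{thm}
Choose {\rm(I)} or {\rm(II)}, and assume the no-resonance condition
\begin{equation}\label{nores}
b(\ell,m)\ne0\qquad\text{for all }(\ell,m)\in\Lambda\setminus Z .
\end{equation}
\begin{itemize}
\item[\rm(a)] The system \eqref{dd}--\eqref{ic} has exactly one solution with this normalization and with $\alpha_n^{(\ell)}(m)=0$ outside $\Lambda$. It is computed by the finite recursion
\begin{equation}\label{rec}
b(\ell,m)\alpha_n^{(\ell)}(m)=\sum_{j=1}^\ell\cE_n^{(j)}\alpha_n^{(\ell-j)}(m)+\sum_{\mu\ne0,\;k\ge0}S_\mu(k)\,\alpha_n^{(\ell-k|\mu|)}(m+\mu).
\end{equation}
This gives $\alpha_n^{(\ell)}(m)$ for $(\ell,m)\in\Lambda\setminus Z$. In case {\rm(I)} it gives $\cE_n^{(\ell)}$ for $m=n$, $\ell\ge1$.
\item[\rm(b)] The resulting solution \eqref{ansatz}, \eqref{P} of \eqref{Heun} has the coefficients
\[
\cP_n^{(\ell)}(z)=\cN_n\sum_{j=0}^\ell\ \sum_{m=-j}^{n+\ell-j}\alpha_n^{(\ell-j)}(m)f_m^{(j)}(z).
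\]
They are polynomials of degree at most $n+\ell$, and zero if $n+\ell<0$. Under \eqref{norm}, $\cP_n^{(0)}$ is the Jacobi polynomial $p_n$.
\item[\rm(c)] In case {\rm(II)},
\begin{equation}\label{allII}
\alpha_n^{(\ell)}(m)=\sum_{r\ge0}\ \sum_{\substack{\mu_1+\dots+\mu_r=n-m\\ k_1|\mu_1|+\dots+k_r|\mu_r|=\ell}}\ \prod_{j=1}^r\frac{S_{\mu_j}(k_j)}{b(\ell_j,m_j)},
\end{equation}
where terms with a vanishing numerator are omitted. This leaves a finite sum.
\item[\rm(d)] In case {\rm(I)} with $\kappa=0$, define for $\zeta\in q\,\C[[q]]$
\begin{equation}\label{allI}
G_n(\zeta;m)=\sum_{r\ge0}\ \sum_{\substack{\mu_1+\dots+\mu_r=n-m\\ m_1,\dots,m_r\ne n}}\ \prod_{j=1}^r\frac{S_{\mu_j}}{b(0,m_j)-\zeta},\qquad
\Phi_n(\zeta)=-\sum_{\mu\ne0}S_\mu G_n(\zeta;n+\mu).
\end{equation}
Then $\varepsilon=\cE_n-E_n^{(0)}$ is the only solution of $\varepsilon=\Phi_n(\varepsilon)$ in $q\,\C[[q]]$, and $\alpha_n(m)=G_n(\varepsilon;m)$.
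\end{itemize}
\end{Theorem}
The proof is in Section~\ref{secProof2}.

The conditions imposed in \cite{AL} are $\kappa=0$, $g_0+g_1\notin\Z$ (for (I)), or $\Im\kappa\ne0$, $g_0+g_1\in\mathbb R$ (for both normalizations). The first implies \eqref{nores}. So does the second, unless $2n+g_0+g_1\in\mathbb N$. This exception is the subject of Section~\ref{secRes}.

\section{Proof of key result}\label{secProof1}
\subsection{Kernel function identity}
The next statement is equivalent to the case $N=M=1$ of \cite[Corollary~3.2]{LT}. Its constant term is absent because we use $V_\nu$ in place of $\wp$.

\begin{Lemma}\label{lemK}
The function
\[
K(x,y)=\frac{\prod_\nu\vartheta_\nu(x)^{g_\nu}\vartheta_\nu(y)^{\tg_\nu}}{\vartheta_0(x+y)^\lambda\,\vartheta_0(x-y)^\lambda}
\]
satisfies $\big({-\kappa D}+H(x;g)-H(y;\tg)\big)K=0$.
\end{Lemma}

\begin{proof}
Let $F=\log K$. Its derivatives are single-valued meromorphic functions. Since $\partial_x^2-\partial_y^2$ annihilates $\log\vartheta_0(x\pm y)$,
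\begin{equation}\label{wave}
F_{xx}-F_{yy}=-\sum_\nu\big(g_\nu V_\nu(x)-\tg_\nu V_\nu(y)\big).
\end{equation}
The expression in the lemma therefore equals $-RK$, where
\[
R=\kappa DF+F_x^2-F_y^2-\sum_\nu\big(g_\nu^2V_\nu(x)-\tg_\nu^2V_\nu(y)\big).
\]
Fix $\tau$, and fix $y$ such that $2y$ is not a period. We consider $R$ as a function of $x$. Modulo periods, its only possible poles are $\omega_\nu$ and $\pm y$.

\smallskip\noindent{\em Step 1: $R$ is even and elliptic.}
The maps $x\to-x$ and $x\to x+2\pi$ change $F$ by constants, so they preserve $R$. By \eqref{quasi} and $\sum_\nu g_\nu-2\lambda=\kappa$,
\[
F(x+2\pi\tau,y)=F(x,y)-\ii\kappa(x+\pi\tau)+\text{const}.
\]
Differentiate this in $x$, $y$ and $\tau$, using $D(2\pi\tau)=-2\ii$. The shift $x\to x+2\pi\tau$ is seen to act by
\[
F_x\to F_x-\ii\kappa,\qquad F_y\to F_y,\qquad DF\to DF+2\ii F_x+\kappa .
\]
This preserves $\kappa DF+F_x^2$, and hence $R$.

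\smallskip\noindent{\em Step 2: $R$ is regular at $\omega_\nu$.}
The double poles of $F_x^2$ and $g_\nu^2V_\nu(x)$ cancel, and $DF$ has at most a simple pole. An even elliptic function is even about every half-period, so it cannot have a simple pole there.

\smallskip\noindent{\em Step 3: $R$ is regular and zero at $x=y$.}
Put $x=s+t$, $y=s-t$ and $F=W-\lambda\log t$. Then $W$ is holomorphic near $t=0$. Since $g_\nu+\tg_\nu=\lambda$, the duplication formula \eqref{dupl} gives
\[
\ee^{W}\big|_{t=0}=\bigg(\frac{\prod_\nu\vartheta_\nu(s)}{2\vartheta_0'(0)\,\vartheta_0(2s)}\bigg)^{\lambda}=2^{-\lambda},
\]
up to a constant factor from the choice of branches. So $W_s$ and $DF=DW$ vanish at $t=0$. Therefore
\[
F_x^2-F_y^2=F_sF_t=W_s\,(W_t-\lambda/t)
\]
is regular at $t=0$, with value $-\lambda W_{st}$. Now $W_{st}=F_{xx}-F_{yy}$, so by \eqref{wave} this value is
\[
\lambda\sum_\nu(g_\nu-\tg_\nu)V_\nu(s)=\sum_\nu(g_\nu^2-\tg_\nu^2)V_\nu(s).
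\]
It cancels the last term of $R$.

\smallskip
By evenness $R$ is also regular at $x=-y$. Thus $R$ is an elliptic function without poles and with a zero, and $R=0$ by Liouville's theorem.
\end{proof}

\subsection{Proof of Proposition~\ref{propKey}}
Let $\xi=\ee^{\ii y}$ with $|q|<|\xi|<1$. By \eqref{prod} and \eqref{prod2}, $K$ is a constant multiple of $\Psi\,\xi^hf$, and $V_\nu(y)=(\xi\partial_\xi)^2\log\Theta_{\nu+1}(\xi)$. Apply
\[
(\xi\partial_\xi)^2\log(1-c\,\xi^{\pm1})=-\sum_{\mu\ge1}\mu c^\mu\xi^{\pm\mu}
\]
to each factor of $\Theta_{\nu+1}$. This gives $H(y;\tg)=(\xi\partial_\xi)^2-S$, where $S=\sum_{\mu\ne0}S_\mu\xi^\mu$ is a power series in $u,v$ without constant term. So Lemma~\ref{lemK} reads
\begin{equation}\label{Lf}
\cL f=\big((h+\xi\partial_\xi)^2-S\big)f .
\end{equation}
For $-1<z<1$ both sides are holomorphic in $|u|,|v|<1$. Hence \eqref{Lf} also holds for the expansions, in the ring $\C[z]((\xi))[[q]]$.

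The series $a=\sum_m\alpha_n(m)\xi^{n-m}$ lies in this ring, and \eqref{dd} says that
\begin{equation}\label{aeq}
\big({-\kappa D}+(n+h-\xi\partial_\xi)^2-S\big)a=\cE_na .
\end{equation}
Write $[\xi^n]$ for the coefficient of $\xi^n$. Then $\cP_n=\cN_n[\xi^n](fa)$. By the Leibniz rule, $\xi\partial_\xi$ acting on $f$ under $[\xi^n]$ may be replaced by $n-\xi\partial_\xi$ acting on $a$. Since $a$ does not depend on $z$, \eqref{Lf} and \eqref{aeq} give
\begin{align*}
\cL\,[\xi^n](fa)&=[\xi^n]\big((\cL f)a-\kappa fDa\big)\\
&=[\xi^n]\Big(f\,\big({-\kappa D}+(n+h-\xi\partial_\xi)^2-S\big)a\Big)=\cE_n[\xi^n](fa).
\end{align*}
This is \eqref{red}.

Finally set $q=0$. Equation \eqref{dd} at $m=n$ gives $\cE_n^{(0)}=E_n^{(0)}$, so $J\cP_n^{(0)}=E_n^{(0)}\cP_n^{(0)}$. By Lemma~\ref{lemf} and \eqref{ic}, $\cP_n^{(0)}$ has degree at most $n$, and it vanishes if $n<0$. Under \eqref{norm} its coefficient of $z^n$ is $\cN_n2^n(\lambda)_n/n!$, the same as for $p_n$. If $\cP_n^{(0)}-p_n$ were non-zero, of degree $d<n$, then $E_d^{(0)}=E_n^{(0)}$. This means $-2h=d+n\in\mathbb N$, which is excluded.\qed

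\section{Proof of Theorem~\ref{thm}}\label{secProof2}
The monomials of $\C[[u,v]]$ are $q^\ell\xi^{n-m}=u^{n+\ell-m}v^\ell$ with $(\ell,m)\in\Lambda$. So the support condition in (a) says that $a\in\C[[u,v]]$. Let $B$ be the operator that multiplies each such monomial by $b(\ell,m)$, and let $\varepsilon=\cE_n-E_n^{(0)}$. Then \eqref{aeq} becomes
\begin{equation}\label{B}
Ba=(S+\varepsilon)a ,
\end{equation}
and \eqref{rec} is this equation written in coefficients.

Let $\Pi$ be the projection onto the monomials labelled by $Z$. Let $T$ be zero on these monomials and $B^{-1}$ on the others; it exists by \eqref{nores}. The normalization is $\Pi a=1$, together with $\varepsilon=0$ in case (II). It implies \eqref{ic}, and in both cases it gives $\Pi Ba=0$ and $\Pi(\varepsilon a)=\varepsilon$. Splitting \eqref{B} with $\Pi$ and $1-\Pi$, we see that \eqref{B} and the normalization together are equivalent to
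\begin{equation}\label{fix}
\varepsilon=-\Pi(Sa),\qquad a=1+T(S+\varepsilon)a .
\end{equation}
Indeed, as $S$ has no constant term, the first equation forces $\varepsilon\in q\,\C[[q]]$ in case (I) and $\varepsilon=0$ in case (II).

\smallskip\noindent
(a) Since $S$ and $\varepsilon$ have no constant term, \eqref{fix} determines the parts of total degree $d$ in $u,v$, first of $\varepsilon$ and then of $a$, from the parts of lower degree. So there is exactly one solution, and each coefficient is found in finitely many steps.

\smallskip\noindent
(b) This follows from Proposition~\ref{propKey}, Lemma~\ref{lemf} and the support condition.

\smallskip\noindent
(c) Here $\varepsilon=0$, so $a=\sum_{r\ge0}(TS)^r1$, where the $r$-th term has order at least $r$ in $u,v$. Insert $S=\sum S_\mu(k)q^{k|\mu|}\xi^\mu$ and take the coefficient of $q^\ell\xi^{n-m}$. The result is \eqref{allII}.

\smallskip\noindent
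(d) For $\kappa=0$, $B$ commutes with multiplication by $q$. For $\zeta\in q\,\C[[q]]$ let $T_\zeta$ multiply $q^\ell\xi^{n-m}$ by $(b(0,m)-\zeta)^{-1}$ if $m\ne n$, and by $0$ if $m=n$. Moving $\varepsilon a$ to the left in \eqref{B} before splitting, we may replace the second equation in \eqref{fix} by $a=1+T_\varepsilon Sa$, that is, by
\[
a=\sum_{r\ge0}(T_\varepsilon S)^r1=\sum_mG_n(\varepsilon;m)\xi^{n-m}.
\]
The first equation then reads $\varepsilon=\Phi_n(\varepsilon)$. Conversely, every solution of this in $q\,\C[[q]]$ yields a solution of \eqref{fix}, so it is unique by (a).\qed

\section{Resonances}\label{secRes}
This section is not needed for Theorem~\ref{thm}. It concerns the case $\Im\kappa\ne0$, $2n+g_0+g_1\in\mathbb N$, which the hypotheses of \cite{AL} admit. Here $b(0,m)=0$ at $m=-n-2h<n$, and in general the coefficients $\alpha_n(m)$ do not exist. For example, take $n=0$, $(g_0,g_1,g_2,g_3)=(1,0,0,0)$ and $\kappa=\ii$. Then \eqref{dd} at $q=0$, $m=-1$ reads $0=\gamma_0^1=1+\ii$. So no version of Theorem~\ref{thm}(a) can cover this case.

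The solution $\cP_n$ itself survives in normalization (II). As in \cite[Section~2.4]{AL}, where $\kappa=0$, one sees this by comparing with ordinary perturbation theory.

\begin{Proposition}\label{propRes}
Let $n\in\Z$, $\Im\kappa\ne0$ and $g_0+g_1\in\mathbb R$. There is exactly one $\cP_n\in\C[z][[q]]$ with $\cP_n^{(0)}=p_n$ that solves \eqref{red} for $\cE_n=E_n^{(0)}$. Its coefficients are continuous in the parameters, and $\deg\cP_n^{(\ell)}\le n+\ell$. It equals the solution in Theorem~{\rm\ref{thm}}, case {\rm(II)}, whenever \eqref{nores} holds and either $n<0$ or \eqref{norm} holds. At all other parameter values it is the limit of that solution.
\end{Proposition}
\begin{proof}
By \eqref{Lexp}, the equation at order $\ell\ge1$ is
\[
\big(J-E_n^{(0)}-\kappa\ell\big)\cP_n^{(\ell)}=-\sum_{j=1}^\ell\cL_j\cP_n^{(\ell-j)} .
\]
The operator on the left is triangular on $\C[z]$, and its diagonal entries $b(\ell,d)$, $d\ge0$, are not real. This gives existence, uniqueness and continuity. By uniqueness, $\cP_n$ agrees with the solution in Theorem~\ref{thm} under the stated conditions. These hold on a dense set of parameters, so the degree bound and the last claim follow by continuity.
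\end{proof}

\section{Final remarks}\label{secFinal}
Proposition~\ref{propRes} answers the uniqueness question in \cite[Section~7]{AL} for $\Im\kappa\ne0$ and real $g_0+g_1$. It also shows that, for these parameters, the series $\cP_n$ with $n<0$ vanish identically.

As in \cite{AL}, all series in $q$ are formal, and we make no claim about convergence. The only analytic step of the proof is Lemma~\ref{lemK}, which holds for all complex parameters.

\appendix
\section{Special functions}\label{app}
We use the conventions of \cite[Chapters~20 and~23]{DLMF}, and $(c)_n=c(c+1)\cdots(c+n-1)$. With $\xi=\ee^{\ii y}$, the product formulas \cite[20.5.1--20.5.4]{DLMF} read
\begin{equation}\label{prod}
\begin{aligned}
\vartheta_0(y)&=\ii q^{1/4}G\,\xi^{-1/2}\Theta_1(\xi),&\qquad \vartheta_2(y)&=G\,\Theta_3(\xi),\\
\vartheta_1(y)&=q^{1/4}G\,\xi^{-1/2}\Theta_2(\xi),& \vartheta_3(y)&=G\,\Theta_4(\xi).
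\end{aligned}
\end{equation}
They show that $\vartheta_\nu$ is even or odd, that its zeros are simple and form the set $\omega_\nu+2\pi\Z+2\pi\tau\Z$, and that
\begin{gather}
\vartheta_\nu(x+2\pi)=\pm\vartheta_\nu(x),\qquad \vartheta_\nu(x+2\pi\tau)=\pm\ee^{-\ii(x+\pi\tau)}\vartheta_\nu(x),\label{quasi}\\
\vartheta_0(x+y)\vartheta_0(x-y)=q^{1/2}G^2\xi^{-1}\Theta(z,\xi).\label{prod2}
\end{gather}
Since $\prod_\nu\Theta_{\nu+1}(\xi)=\Theta_1(\xi^2)$ and $\vartheta_0'(0)=q^{1/4}G^3$, they also give the duplication formula
\begin{equation}\label{dupl}
\prod_\nu\vartheta_\nu(y)=\vartheta_0'(0)\,\vartheta_0(2y).
\end{equation}
The relation to the Weierstrass function is \cite[Sections~23.6 and~23.8]{DLMF}
\begin{equation}\label{wp}
\wp(x+\omega_\nu)=V_\nu(x)-\frac{\eta_1}{\pi},\qquad
\frac{\eta_1}{\pi}=\frac1{12}-\sum_{j\ge1}\frac{2q^{2j}}{(1-q^{2j})^2}=\frac1{12}+D\log G .
\end{equation}

\begin{thebibliography}{99}
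\bibitem{AL} Atai F., Langmann E., Series solutions of the non-stationary Heun equation, {\it SIGMA} {\bf 14} (2018), 011, arXiv:1609.02525.
\bibitem{EK} Etingof P.I., Kirillov Jr.\ A.A., Representations of affine Lie algebras, parabolic differential equations, and Lam\'e functions, {\it Duke Math.~J.} {\bf 74} (1994), 585--614.
\bibitem{HL} Halln\"as M., Langmann E., Elliptic integrable systems and special functions, arXiv:2408.05821.
\bibitem{Kolb} Kolb S., Radial part calculations for affine $\mathfrak{sl}_2$ and the Heun KZB-heat equation, arXiv:1310.0782.
\bibitem{L} Langmann E., Explicit solution of the (quantum) elliptic Calogero--Sutherland model, {\it Ann. Henri Poincar\'e} {\bf 15} (2014), 755--791.
\bibitem{LNS} Langmann E., Noumi M., Shiraishi J., Basic properties of non-stationary Ruijsenaars functions, {\it SIGMA} {\bf 16} (2020), 105, arXiv:2006.07171.
\bibitem{LT} Langmann E., Takemura K., Source identity and kernel functions for Inozemtsev-type systems, {\it J.~Math. Phys.} {\bf 53} (2012), 082105, arXiv:1202.3544.
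\bibitem{NY} Nagoya H., Yamada Y., Symmetries of quantum Lax equations for the Painlev\'e equations, arXiv:1206.5963.
\bibitem{DLMF} Olver F.W.J., Lozier D.W., Boisvert R.F., Clark C.W. (Editors), NIST handbook of mathematical functions, Cambridge University Press, 2010.
\bibitem{Ro} Rosengren H., Special polynomials related to the supersymmetric eight-vertex model.~II. Schr\"odinger equation, arXiv:1312.5879.
\bibitem{Ru} Ruijsenaars S.N.M., Hilbert--Schmidt operators vs.\ integrable systems of elliptic Calogero--Moser type.~III. The Heun case, {\it SIGMA} {\bf 5} (2009), 049, arXiv:0904.3250.
\bibitem{T1} Takemura K., The Heun equation and the Calogero--Moser--Sutherland system.~II. Perturbation and algebraic solution, arXiv:math/0112179.
\bibitem{T2} Takemura K., Integral transformation of Heun's equation and some applications, arXiv:1008.4007.
\end{thebibliography}

\end{document}
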